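\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cross}[2]{%
  \draw (#1,#2) -- ++(1,1);
  \draw (#1,#2) ++(1,0) -- ++(-0.38,0.38);
  \draw (#1,#2) ++(0,1) -- ++(0.38,-0.38);}

\title{On the alternating counterexample to the Kawauchi conjecture:
a short proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ermotti, Quach Hongler and Weber found an alternating achiral knot whose
Conway polynomial is not of the form $F(z)F(-z)$ with $F\in\mathbf Z[z]$.
We give a short proof of their theorem, with the same polynomial and with no
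machine computation. The polynomial is read off from the trace and the
determinant of one $2\times2$ matrix. Its factor of degree $8$ is irreducible
because any root generates a field containing an element of $2$-adic
valuation $5/8$.
\end{abstract}

\section{Introduction}

The Conway polynomial takes the same value on a knot and on its mirror image.
It can still obstruct achirality, because a symmetry of the knot restricts the
way the polynomial factors. Kawauchi proposed the following restriction.

\begin{conjecture}[Kawauchi]
If $K$ is an achiral knot, then its Conway polynomial splits:
$C_K(z)=F(z)F(-z)$ for some $F\in\mathbf Z[z]$.
\end{conjecture}

This holds for strongly achiral knots by Hartley and Kawauchi (\cite{HK}) and
for negatively achiral knots by Hartley (\cite{H}). Ermotti, Quach Hongler and
Weber refuted the general statement with an alternating knot
(\cite{EQW}, Theorem 2.2). They obtain its polynomial from the program
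KnotScape. They then prove that a factor of degree $8$ is irreducible, by
factoring it modulo $3$ and showing that a system of three quadratic equations
has no integer solution.

The work closest to ours is that of Conant and Manathunga (\cite{CM}). They
apply the Burau representation to closures of braids $(ww^*)^2$, where $w^*$ is
the mirror image of $w$, and they find a closed formula for a family of
$3$-braids. The polynomials of that family have leading coefficient $\pm1$, so
the one of \cite{EQW} is not among them. Recently Conant (\cite{Co}) proved the
conjecture modulo $4$. He also established a difference of squares identity for
knots invariant under a rotatory reflection, and recorded it for the knot of
\cite{EQW}.

In Section 2, we prove the theorem of \cite{EQW} in full
(Theorem~\ref{main}). We follow \cite{CM} in using Burau matrices, and we let
tangles take the place of crossings by means of Conway's skein calculus
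(\cite{Cw}). Two observations make the proof short. In a suitable basis, the
symmetry of order $4$ turns the matrix of the whole diagram into a fourth power
$N^4$, and the trace and determinant of $N$ are found without computing its
entries. Next, the factor of degree $8$ is a norm from $\mathbf Q(\sqrt2)$, and
this reveals that the prime $2$ is totally ramified. Section 3 contains some
comments. In the appendix we prove the classical formula for closed $3$-braids
on which the computation rests.

We end the introduction by fixing conventions.

\begin{definition}
A knot is \emph{achiral} if it is isotopic to its mirror image. The
\emph{Conway polynomial} of oriented links equals $1$ on the unknot and
satisfies the skein relation $C_{L_+}-C_{L_-}=zC_{L_0}$.
\end{definition}

Braids and tangles are oriented from bottom to top at their ends. We write
$\sigma$ for the crossing whose overstrand joins SW to NE. It is positive when
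both strands go up.

\section{The counterexample}

\subsection{Closed 3-braids}

Write $z=s-s^{-1}$, let $\delta$ be a square root of $z^2+3$, and put
\[
U=\begin{pmatrix}s&\delta\\0&-s^{-1}\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $S^2=1$, $U^2=1+zU$ and $\det(US)=1$. Consequently
\begin{equation}\label{traces}
\tr S=0,\quad \tr(US)=\delta,\quad \tr(U^2S)=z\delta,\quad
\tr\big((US)^3\big)=\delta^3-3\delta=z^2\delta .
\end{equation}
Let $\chi_+$ and $\chi_-$ be the characters of the $3$-string braid group which
send both generators $\sigma_1,\sigma_2$ to $s$ and to $-s^{-1}$ respectively.
The next statement is Burau's formula with Conway's normalization
(see \cite{B}, \cite{J}, or the appendix).

\begin{proposition}\label{burau}
There is a representation $\rho$ of the $3$-string braid group with
$\rho(\sigma_1)=U$ and $\rho(\sigma_2^{-1})=-SUS$. The closure $\hat\beta$ of a
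$3$-braid $\beta$ satisfies
\[
\delta^2\,C_{\hat\beta}(z)=\chi_+(\beta)+\chi_-(\beta)-\tr\rho(\beta).
\]
\end{proposition}

We extend both sides linearly to $\mathbf Z[z]$-combinations of braids.

\subsection{The knot and its polynomial}

\begin{theorem}[Ermotti, Quach Hongler, Weber]\label{main}
Let $P(z)=4z^8+16z^6+12z^4-16z^2+1$. Some alternating achiral knot
$K\subset S^3$ has Conway polynomial
\[
C_K(z)=P(z)(1+z)(1-z)(2z^4-1)^2 .
\]
Moreover, $P$ is irreducible over $\mathbf Z$.
\end{theorem}

Such a polynomial does not split. Indeed $P$ is even and irreducible, so its
multiplicity in a product $F(z)F(-z)$ is even, whereas it divides $C_K$ exactly
once.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7,thick,line cap=round]
\cross{0}{0.5}\cross{1}{0.5}\cross{2}{0.5}
\draw (0,-0.4)--(0,0.5); \draw (3,-0.4)--(3,0.5);
\draw[->] (0,1.5)--(0,2.4); \draw[->] (3,1.5)--(3,2.4);
\node at (1.5,-1) {$A$};
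\cross{5}{0}\cross{5}{1}\cross{6.6}{0.5}
\draw (6,2)--(6.6,1.5); \draw (6,0)--(6.6,0.5);
\draw (5,-0.4)--(5,0); \draw (7.6,-0.4)--(7.6,0.5);
\draw[->] (5,2)--(5,2.4); \draw[->] (7.6,1.5)--(7.6,2.4);
\node at (6.3,-1) {$B$};
\cross{9.6}{0}\cross{9.6}{1}
\draw (9.6,-0.4)--(9.6,0); \draw (10.6,-0.4)--(10.6,0);
\draw[->] (9.6,2)--(9.6,2.4); \draw[->] (10.6,2)--(10.6,2.4);
\node at (10.1,-1) {$D$};
\end{tikzpicture}
\caption{The three tangles}\label{tangles}
\end{figure}

\begin{proof}
1) \emph{The knot.} We use the tangles of Figure~\ref{tangles}. The tangle $A$
is a horizontal row of three crossings $\sigma$. The tangle $B$ is the column
$\sigma^2$ with one more crossing $\sigma$ attached on its right. The tangle
$D$ is the column $\sigma^2$.

For each of these tangles $T$, let $T_1$ be the $3$-string tangle which has $T$
on the first two strings. Let $T_2$ be the left-right mirror image of $T_1$; its
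crossings lie on the last two strings. Put
\[
W=A_1B_2D_1,\qquad W'=A_2B_1D_2,
\]
and let $K$ be the closure of $(WW')^2$.

The tangles have no closed component, and only $A$ exchanges its two strings.
So the permutation of $(WW')^2$ is the square of a $3$-cycle, and $K$ is a knot.

Each of $A,B,D$ is alternating and, like $\sigma$, has overpasses next to its
SW and NE ends and underpasses next to the other two. Our diagram comes from the
alternating closed braid $(\sigma_1\sigma_2^{-1})^6$ by replacing each
$\sigma_1$ with some $T_1$ and each $\sigma_2^{-1}$ with some $T_2$. Hence it is
alternating.

The left-right reflection takes $(WW')^2$ to $(W'W)^2$, which has the same
closure. Hence $K$ is achiral.

\medskip
2) \emph{The polynomial.} The middle crossing of $A$ is positive. Switching it
leaves $\sigma$, and smoothing it leaves the trivial braid. The top crossing in
the column of $B$ is negative. Switching it leaves the trivial braid, and
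smoothing it leaves $\sigma$. Finally $\sigma^2=1+z\sigma$. Thus, modulo the
skein relation, $A=a(\sigma)$, $B=b(\sigma)$ and $D=d(\sigma)$, where
\[
a(x)=z+x,\qquad b(x)=1-zx,\qquad d(x)=1+zx .
\]
Reflection replaces $\sigma_1$ by $\sigma_2^{-1}$ and $z$ by $-z$ in such
relations. With $\tau=-\sigma_2^{-1}$, this gives $A_2=-a(\tau)$, $B_2=b(\tau)$
and $D_2=d(\tau)$. Therefore
\[
WW'=-a(\sigma_1)\,b(\tau)\,d(\sigma_1)\,a(\tau)\,b(\sigma_1)\,d(\tau).
\]
Now set
\[
N=a(U)\,S\,b(U)\,S\,d(U)\,S .
\]
Since $\rho(\tau)=SUS$, we have $\rho(WW')=-N^2$. Each character $\chi_\pm$
sends $\sigma_1$ to one eigenvalue of $U$ and $\tau$ to the other, so
$\chi_\pm(WW')=-\det\big(a(U)b(U)d(U)\big)=\det N$. Proposition~\ref{burau},
applied to $(WW')^2$, yields
\begin{equation}\label{key}
\delta^2C_K=2(\det N)^2-\tr(N^4)=(\tr N)^2\big(4\det N-(\tr N)^2\big).
\end{equation}
The last two expressions agree because both equal $-(\mu^2-\nu^2)^2$, where
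$\mu,\nu$ are the eigenvalues of $N$.

From $\det(p+qU)=p^2+zpq-q^2$ we get
\[
\det N=-(2z^2-1)(1-2z^2)\cdot1=(1-2z^2)^2 .
\]
In the expansion of $N$, a word containing $U$ exactly $k=0,1,2,3$ times
reduces, by cyclic permutation and $S^2=1$, to $S$, $US$, $U^2S$, $(US)^3$
respectively. The total coefficient of these words is the coefficient of $x^k$
in $a(x)b(x)d(x)=z+x-z^3x^2-z^2x^3$. So by \eqref{traces},
\[
\tr N=\delta-z^3\cdot z\delta-z^2\cdot z^2\delta=\delta(1-2z^4).
\]
Substituting in \eqref{key}, we obtain
\[
C_K=(1-2z^4)^2\,\big[\,4(1-2z^2)^2-(z^2+3)(1-2z^4)^2\,\big].
\]
The bracket is $1-17z^2+28z^4+4z^6-12z^8-4z^{10}=(1-z^2)P(z)$, as required.

\medskip
3) \emph{Irreducibility.} Observe that
\[
P(z)=(2z^4+4z^2-1)^2-8z^2 .
\]
Hence, if $\alpha$ is a root of $P$, there is $r\in\mathbf Q(\alpha)$ such that
\[
r^2=2\qquad\text{and}\qquad 2\alpha^4+4\alpha^2-2r\alpha=1 .
\]
Extend the $2$-adic valuation to a valuation $v$ of $\mathbf Q(\alpha)$, with
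$v(2)=1$. Its group of values is $\frac1e\mathbf Z$, where the ramification
index $e$ is at most $[\mathbf Q(\alpha):\mathbf Q]$ (\cite{N}, Chapter II).

The terms $2\alpha^4$, $4\alpha^2$, $2r\alpha$ have valuations $1+4v(\alpha)$,
$2+2v(\alpha)$, $\frac32+v(\alpha)$. If $v(\alpha)>-\frac14$, all three are
positive. If $v(\alpha)<-\frac14$, the first is negative and smaller than the
others. Both cases contradict $v(1)=0$. So $v(\alpha)=-\frac14$, and the three
valuations are $0$, $\frac32$, $\frac54$.

Put $\gamma=r\alpha^2-1$. Then
\[
\gamma(\gamma+2)=2\alpha^4-1=2r\alpha-4\alpha^2
\]
has valuation $\frac54$. As $\frac54<2$, we must have $v(\gamma)<1$, and so
$v(\gamma+2)=v(\gamma)=\frac58$. Thus $8\le e\le[\mathbf Q(\alpha):\mathbf Q]$,
and $P$ is irreducible over $\mathbf Q$. Since $P(0)=1$, it is irreducible over
$\mathbf Z$.
\end{proof}

\begin{remark}
Part 3) can be skipped if the only aim is to refute the conjecture. A splitting
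would give $C_K(\sqrt2)=m^2-2n^2$ with $m,n\in\mathbf Z$. Since $2$ is not a
square modulo $11$, such a number is divisible by $11^2$ as soon as it is
divisible by $11$. But $C_K(\sqrt2)=-7^2\cdot11\cdot19$.
\end{remark}

\section{Remarks and Questions}

\noindent
1) No novelty is claimed for the knot $K$, which was reconstructed from its
polynomial. It is presumably the knot drawn in \cite{EQW} and \cite{Co}. We have
not verified this, and the proof does not need it.

\smallskip\noindent
2) Formula \eqref{key} can be written
$-(z^2+3)C_K=\big(\tr(N^2)\big)^2-4(\det N)^2$, which is an instance of the
identity of \cite{Co} mentioned in the introduction. For $\det N=1$ and
$\tr N=\delta f$ it reads $C=f^2\big(4-(z^2+3)f^2\big)$. This is the form found
in \cite{CM}, where $f$ is a product of two Fibonacci polynomials.

\smallskip\noindent
3) The same computation can be made with other $2$-string tangles in place of
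$A,B,D$. For which triples does the factor $4\det N-(\tr N)^2$ split?

\section{Appendix: The formula for closed 3-braids}

\begin{proof}[Proof of Proposition~\ref{burau}]
The inverse of $-SUS$ is
$V=\left(\begin{smallmatrix}s&0\\-\delta&-s^{-1}\end{smallmatrix}\right)$.
Using $\delta^2=s^2+1+s^{-2}$, we find
\[
UV=\begin{pmatrix}-1-s^{-2}&-\delta s^{-1}\\ \delta s^{-1}&s^{-2}\end{pmatrix},
\qquad
UVU=\begin{pmatrix}-s-s^{-1}&-\delta\\ \delta&s+s^{-1}\end{pmatrix}=VUV .
\]
So $\rho$ is a representation.

Both sides of the formula are invariant under conjugation and respect the
relations $\sigma_i^2=1+z\sigma_i$. Modulo these relations, the span of
\[
1,\quad\sigma_1,\quad\sigma_2,\quad\sigma_1\sigma_2,\quad\sigma_2\sigma_1,\quad
\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2
\]
is stable under multiplication by $\sigma_i$ and by $\sigma_i^{-1}=\sigma_i-z$.
Hence it contains every braid. Moreover $\sigma_2$, $\sigma_2\sigma_1$ and
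$\sigma_1\sigma_2\sigma_1$ are conjugate to $\sigma_1$, $\sigma_1\sigma_2$ and
$\sigma_1^2\sigma_2=\sigma_2+z\sigma_1\sigma_2$ respectively.

It is therefore enough to check $\beta=1$, $\sigma_1$ and $\sigma_1\sigma_2$.
Their closures are the trivial links with $3$, $2$ and $1$ components, so the
left side takes the values $0$, $0$, $\delta^2$. The right side takes the values
$2-2$, $z-z$, $s^2+s^{-2}+1$, which are the same.
\end{proof}

\end{document}
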